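\documentclass[amsmath,amssymb,aps,reprint,floatfix,prd]{revtex4-1}

\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\glu}{\boldsymbol{\mathcal{A}}}
\newcommand{\mub}{\mu_{\rm B}}
\newcommand{\phiud}{\Phi_{\rm 2SC}}
\newcommand{\phidd}{\Phi_{dd}}
\newcommand{\dd}{\langle dd \rangle}

\begin{document}

\title{Alice needs no Boojum in neutron stars:\\
exact Aharonov-Bohm phases across quark-hadron continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alice never meets a Boojum in Lewis Carroll's books, and we show that
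she need not meet one in a neutron star. It has been argued, by
matching classical Aharonov-Bohm phases, that neutron vortices can
enter two-flavor quark matter only in threes, at a junction called a
Boojum. We derive a low-energy theorem for the phase of a fully dressed
heavy quark, which holds in hadronic and quark matter alike. In the
absence of a normal fluid the phase is $\pi\nu B-(M-E)C$. Here $\nu$
and $C$ are the winding and circulation of the vortex, and $B$, $M$ and
$E$ are the light baryon number, kinetic mass and rest energy of the
dressed quark. The known phase factors $1$ and $e^{2\pi i/3}$ are two
limits of this formula. The phase is not quantized: it varies with
density already in dilute neutron matter, where we compute it. It
therefore imposes no rule on junctions. We construct junctions in which
one neutron vortex, integer or half-quantized, continues into one Alice
string.
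\end{abstract}
\maketitle

\section{Introduction}

The superfluid in a rotating neutron star carries its angular momentum
in quantized vortices. If the star has a quark core, vortices have to
pass from hadronic matter into a color superconductor, and the way they
do so affects the exchange of angular momentum between the two regions
(see Refs.~\cite{Baym,Link} for reviews). The same question tests
\emph{quark-hadron continuity}~\cite{SW}, the proposal that no phase
transition need separate the two kinds of matter.

With three degenerate flavors, quark matter is color-flavor locked
(CFL), and its minimal vortices carry color magnetic flux~\cite{BDM}.
Alford \emph{et al.}~\cite{Alford} noticed that such a vortex has the
circulation of one hadronic vortex, and proposed that the two connect
one to one. In the competing picture, three vortices from each side
meet at a \emph{Boojum}~\cite{CVN}. Chatterjee, Nitta and
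Yasui~\cite{CNY} derived this picture by requiring that the
Aharonov-Bohm (AB) phases of quarks agree on the two sides.

The status of these phases is disputed. Cherman, Sen and
Yaffe~\cite{CSY} found the factor $e^{2\pi i/3}$ for a Wilson loop
around a CFL vortex. They took it to be quantized and, expecting $1$ in
hadronic matter, inferred a phase transition; see Ref.~\cite{HT} for an
opposing view. Hayashi~\cite{Hayashi} argued that the phase varies
continuously unless a symmetry protects it, and exhibited such an
interpolation in a lattice gauge-Higgs model. Cherman \emph{et
al.}~\cite{CJSY} contested his treatment of the confining regime and
found a jump in an Abelian lattice model. None of these works
determines the phase in QCD away from the classical limits.

For two flavors, the proposed continuity is between the neutron $^3P_2$
superfluid and the 2SC+$\dd$ phase~\cite{FFW}, whose vortices are
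non-Abelian Alice strings~\cite{FN1}. Fujimoto and Nitta~\cite{FN2}
compared AB phases and concluded that three neutron vortices must join
three Alice strings at a Boojum. They cautioned that their comparison
was made for operators, that dynamical screening might change it, and
that a non-perturbative analysis remained to be done.

In this work, we give that analysis. We show that a heavy quark,
together with whatever screens it, acquires the phase factor
\begin{equation}
  \Gamma=\exp\bigl[\,i\pi\nu B-i(M-E)\,C\,\bigr]
  \label{eq:intro}
\end{equation}
around a vortex of winding $\nu$ and circulation $C$. The quantities
$B$, $M$ and $E$ refer to the dressed quark in matter \emph{without}
vortices. The formula is exact in the sense of a low-energy theorem. It
rests on two assumptions stated in Sec.~\ref{sec:AB}, and uses neither
weak coupling nor a mean field. It reproduces the values of
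Refs.~\cite{CSY,FN2} as limits, but shows that they are not topological
charges. We then replace the three-to-three rule by a one-to-one rule,
which also covers half-quantized vortices.

Several ingredients are borrowed. Galilean invariance is known to fix
the coupling of a $^3$He atom to superflow in $^4$He through its
effective mass~\cite{BBP}. AB effects are known for quasi-particles
around superfluid vortices~\cite{Sonin,ZDN} and around global
strings~\cite{MPW}. Treating the chemical potential as part of a
background four-vector follows Son~\cite{Son}. What we add is
Eq.~\eqref{eq:intro} for a colored probe, its analog for Wilson loops,
and their consequences for dense QCD.

\section{Two-flavor dense matter}
\label{sec:dense}

We use the setting of Ref.~\cite{FN2}, and as there we leave out
protons and electromagnetism. The hadronic order parameter is the
neutron pair amplitude
$A^{ij}=\langle\hat n^T\mathcal{C}\gamma^i\nabla^j\hat n\rangle$. In a
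nematic state it is a complex number times a real symmetric traceless
tensor $N^{ij}$. The quark phase has a color antitriplet $ud$
condensate $\phiud$ and a color sextet $dd$ condensate $\phidd$. In the
mean field,
\begin{equation}
  A^{ij}\simeq(\phiud)^\alpha(\phiud)^\beta(\phidd)^{ij}_{\alpha\beta}.
  \label{eq:A}
\end{equation}
In the ground state $\phiud\propto(1,0,0)^T$ and
$\phidd\propto{\bf 1}_3\otimes N$. The $\mathrm{SO(2)}$ that rotates
green into blue is then unbroken.

The heavy quark $\hat s$ serves only as a probe. We let $J^\mu$ be the
baryon current of the \emph{light} quarks $\hat q=\hat u,\hat d$, and
couple the chemical potential $\mub$ to $J^0$. A baryon rotation by
$\theta$ and a color rotation $U$ act as
\begin{equation}
  \hat q\to G\hat q,\qquad \hat s\to U\hat s,\qquad G=e^{i\theta/3}U .
\end{equation}
It follows that $A\to e^{2i\theta}A$ and
\begin{equation}
  \phiud\to(\det G)\,G^*\phiud,\qquad \phidd\to G\,\phidd\,G^T .
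  \label{eq:transf}
\end{equation}

\section{Vortices in two-flavor dense matter}
\label{sec:vortex}

We first consider vortices in which the orientation of $N$ is constant
far from the core. There the matter is locally in uniform superflow,
with $A\sim e^{2i\theta}N$, and $\theta$ increases by $\pi\nu$ in one
turn, $\nu\in\mathbb{Z}$. The velocity and circulation are
\begin{equation}
  \bv=\frac{\nabla\theta}{\mub},\qquad
  C=\oint\bv\cdot d\bl=\frac{\pi\nu}{\mub}.
  \label{eq:circ}
\end{equation}
This description is gauge invariant and applies at any density.

The integer neutron vortex has $\theta=\varphi/2$, where $(r,\varphi)$
are polar coordinates. The red Alice string~\cite{FN1} is generated by
$G=\diag(e^{i\varphi/2},1,1)$, so that at large $r$
\begin{equation}
\begin{split}
  \phiud&\sim(\Delta_{\rm 2SC},0,0)^T,\\
  \phidd&\sim\Delta_{dd}\,\diag(e^{i\varphi},1,1)\otimes N,\\
  g\glu&\sim\tfrac16\,\diag(2,-1,-1)\,\nabla\varphi ,
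\end{split}
\label{eq:alice}
\end{equation}
with $\glu$ the gluon field. It also has $\nu=1$. The green and blue
strings follow by permuting colors.

The argument of Ref.~\cite{FN2} runs as follows. In the
field~\eqref{eq:alice}, the three colors of $\hat s$ acquire the
factors
\begin{equation}
  (e^{2\pi i/3},\;e^{-i\pi/3},\;e^{-i\pi/3}),
  \label{eq:classical}
\end{equation}
whereas around a neutron vortex $\hat s$ is assigned the factor $1$.
Light quarks are assigned $G(\varphi)$ and $e^{i\varphi/6}$,
respectively. These disagree for one vortex, but their products agree
for three vortices of different colors.

The two assignments for light quarks differ by the $\mathrm{SU(3)}$
matrix $U(\varphi)$, which cancels in every color singlet. The neutron
operator, for example, receives $e^{i\varphi/2}$ on both sides. The
heavy quark cannot be dealt with so quickly, because the singlet
$(\phiud)^\alpha\hat s_\alpha$ does acquire $e^{2\pi i/3}$. We
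therefore compute its phase in the interacting theory.

\section{Aharonov-Bohm phases at arbitrary density}
\label{sec:AB}

We consider uniform matter at zero temperature that preserves parity
and time reversal, each up to a baryon rotation. We make two
assumptions.

(i) The heavy quark is carried by a quasi-particle that is annihilated
by a local color-singlet operator $\hat O$. This state is degenerate at
most through spin $1/2$ and an irreducible multiplet of unbroken
flavor. Its energy, including the chemical potential term, is
\begin{equation}
  \varepsilon(\bp)=E+\tfrac12\,\bp\cdot M^{-1}\bp+o(p^2),
  \label{eq:disp}
\end{equation}
and its response to a slowly varying superflow has a gradient
expansion.

(ii) There is no normal component: a state of uniform superflow is a
Lorentz boost of the matter at rest.

Assumption (i) is the usual hypothesis of a low-energy theorem. It
allows for Nambu-Goldstone modes, which couple to a probe at rest only
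through derivatives. Assumption (ii) holds in superfluid neutron matter
and in the CFL phase. In the 2SC+$\dd$ phase it requires that the red
$u$ quarks be absent, or paired and moving with the rest. We use (ii)
only in the last step.

The operator $\hat O$ has a light baryon number $B$, defined by
$\hat O\to e^{iB\theta}\hat O$. Color neutrality requires
$B\in\frac23+\mathbb{Z}$. Thus $B=2/3$ for a $\Lambda$ hyperon or a
quark screened by a diquark, and $B=-1/3$ for an antikaon.

To define the AB phase, we carry a wave packet at speed $u$ around a
loop of size $r$. We let $\Gamma$ be the ratio of the amplitudes with
and without the vortex, taking $r\to\infty$ and then $u\to0$.

The first step is to remove the winding. Outside the core we set
$\hat q=e^{i\theta/3}\hat q'$, so that $\hat O=e^{iB\theta}\hat O'$.
The current $J^\mu$ has no anomaly, and the Lagrangian becomes
\begin{equation}
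  \mathcal{L}=\mathcal{L}_{\rm QCD}[\hat q',\hat s]+K_\mu J^\mu,\qquad
  K^\mu=(\mub,\nabla\theta).
  \label{eq:K}
\end{equation}
The primed order parameter has a constant phase. Locally, the only
trace of the vortex is the weak source $\bK=\nabla\theta=O(1/r)$. We do
not prescribe the gluon field; whatever field the flow induces is part
of the response to $\bK$.

The second step is to find the motion of the probe. For constant $\bK$,
parity forbids terms in its energy that are odd in $(\bp,\bK)$
together. Hence
\begin{equation}
  \omega(\bp)=E+\tfrac12\,\bp\cdot M^{-1}\bp
  +\bp\cdot M^{-1}Z\bK+\cdots ,
  \label{eq:Z}
\end{equation}
which defines a tensor $Z$. The dots stand for terms of order $K^2$ and
terms of higher order in $p$. The tensor $Z$ cannot depend on spin,
since $\sigma_a p_iK_j$ is odd under time reversal. It cannot depend on
flavor, by Schur's lemma. The probe is at rest when its momentum is
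\begin{equation}
  \bp_0=-Z\bK .
  \label{eq:p0}
\end{equation}

By (i), Eq.~\eqref{eq:Z} with $\bK=\nabla\theta(\bx)$ is the
Hamiltonian for the amplitude $\psi'$ of $\hat O'$. Terms with two
powers of $\bK$, or with a gradient of $\bK$, are $O(r^{-2})$. They act
for a time of order $r/u$ and drop out as $r\to\infty$. Terms linear in
$\bK$ and of higher order in $p$ drop out as $u\to0$.

Now $\psi'$ is not single valued. The single-valued amplitude is that
of the original operator, $\psi=e^{iB\theta}\psi'$. Completing the
square in Eq.~\eqref{eq:Z}, we find that $\psi$ evolves with
\begin{equation}
\begin{split}
  H&=E+\tfrac12\,(\bp-\ba)\cdot M^{-1}(\bp-\ba),\\
  \ba&=(B-Z)\nabla\theta .
\end{split}
\label{eq:H}
\end{equation}
The AB phase is the holonomy of $\ba$:
\begin{equation}
  \Gamma=e^{i\pi\nu B}\exp\Bigl(-i\oint d\bl\cdot Z\,\nabla\theta\Bigr).
  \label{eq:general}
\end{equation}
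This holds whether or not there is a normal component.

The last step is to determine $Z$. By (ii), the state with constant
$\bK$ is obtained from matter at rest by a boost of velocity
$\bv=\bK/\mub$. The chemical potential in the rest frame is
$(K_\mu K^\mu)^{1/2}=\mub+O(v^2)$. The Lagrangian~\eqref{eq:K} is
covariant when $K^\mu$ is transformed as a vector, so the poles
$(\omega,\bp)$ of the $\hat O'$ propagator transform as four-vectors. A
probe at rest in the laboratory has velocity $-\bv$ relative to the
fluid. In the fluid frame, Eq.~\eqref{eq:disp} gives it momentum
$-M\bv$ and energy $E$, to first order in $v$. Boosting back, we obtain
\begin{equation}
  \bp_0=-M\bv+E\bv .
\end{equation}
Comparison with Eq.~\eqref{eq:p0} gives $Z=(M-E)/\mub$, and we reach
our main result,
\begin{equation}
  \boxed{\;\Gamma=e^{i\pi\nu B}
  \exp\Bigl[-i\oint d\bl\cdot(M-E)\,\bv\Bigr].\;}
  \label{eq:main}
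\end{equation}
If $M$ is isotropic in the plane of the loop, this is
Eq.~\eqref{eq:intro}. Otherwise Eq.~\eqref{eq:intro} holds for a circle
centered on the vortex, with $M$ replaced by $(M_{xx}+M_{yy})/2$, and
the phase depends on the shape of the loop.

The result is independent of our conventions. Multiplying $\hat O$ by a
neutron pair shifts $B$ by $2$ and leaves $\Gamma$ unchanged. Giving
the heavy quark a baryon number $c$ replaces $B$ by $B+c$ and $E$ by
$E-c\mub$, and the two changes cancel.

No property of the core appears in Eq.~\eqref{eq:general}. Vortices of
equal winding in the same matter have the same $\Gamma$, whatever the
color structure of their cores. A transition confined to the core, of
the kind found in Ref.~\cite{HHK}, cannot change $\Gamma$. A jump in
$\Gamma$ requires a discontinuity in the properties of a single probe
in vortex-free matter.

The argument extends to the spatial Wilson loop of
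Refs.~\cite{CSY,Hayashi,CJSY}. In place of (i), suppose that a long
Wilson line is dominated by one screening state or multiplet, of light
baryon number $B$, again with a gradient expansion. A straight segment
of Euclidean extent $(\bx,\tau)$ then has weight
$e^{-\sigma(\bx,\tau)}$. The function $\sigma$ is homogeneous of degree
one, and we assume it is analytic at $\tau=0$. The boost takes
$(\bx,0)$ to $(\bx,-i\bv\cdot\bx)$, to first order in $v$. It therefore
multiplies the weight by $e^{-iw\,\bv\cdot\bx}$, where
$w=-\partial_\tau\sigma|_{\tau=0}$ depends only on the direction of
$\bx$. Joining the segments and restoring $e^{iB\theta}$, we find
\begin{equation}
  \Gamma_{\rm W}=e^{i\pi\nu B}\exp\Bigl(-i\oint w\,\bv\cdot d\bl\Bigr).
  \label{eq:wilson}
\end{equation}
The phase of the Wilson loop is thus fixed by the change in the
perimeter law when the line is tilted toward Euclidean time. In general
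$w$ need not equal $M-E$, since the two refer to spacelike and timelike
lines.

\section{From hadronic matter to quark matter}
\label{sec:examples}

Let us evaluate Eq.~\eqref{eq:main} for $\nu=1$, beginning with the two
known limits. A hadron of mass $M_h$ that does not interact with the
medium has $\varepsilon=(M_h^2+p^2)^{1/2}-B\mub$. Then $M-E=B\mub$, the
two factors cancel, and $\Gamma=1$. This is the value assigned to the
neutron vortex in Ref.~\cite{FN2}. Likewise
$\sigma=M_h(\bx^2+\tau^2)^{1/2}-B\mub\tau$ gives $w=B\mub$ and
$\Gamma_{\rm W}=1$.

In quark matter we take $\hat O=(\hat\Phi_{\rm 2SC})^\alpha\hat
s_\alpha$, which has $B=2/3$. We treat the heavy quark as a test
particle in a classical ground state with no color electric potential,
as in Ref.~\cite{FN2}. The screening diquark belongs to the condensate
and costs no energy, so $M=E=m_s$ and
\begin{equation}
  \Gamma=e^{2\pi i/3}.
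\end{equation}
We recover the first entry of Eq.~\eqref{eq:classical} without using
the gluon field of the string. The other two entries belong to quarks
charged under the unbroken $\mathrm{SO(2)}$, which are not singlets. In
the CFL phase a classical Wilson line has $B=2/3$ and $w=0$, and
Eq.~\eqref{eq:wilson} gives the result of Ref.~\cite{CSY}.

Next we test the formula between these limits, in a model where
$\Gamma$ can be computed directly. Ignoring spin, we let a singlet
$\Lambda$ with $B=2/3$ mix with the heavy quark:
\begin{align}
  \mathcal{L}={}&|(\partial_t-iB\mub)\Lambda|^2-|\nabla\Lambda|^2
  -M_\Lambda^2|\Lambda|^2+|D_\mu s|^2\nonumber\\
  &-m_s^2|s|^2
  -y\,[\Lambda^*(\phiud)^\alpha s_\alpha+{\rm c.c.}] .
\end{align}
In the background~\eqref{eq:alice} the red quark sees the vector
potential $\bal=\nabla\varphi/3$, and $\Lambda$ sees none. The local
dispersion relation is
\begin{multline}
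  [M_\Lambda^2+p^2-(\omega+B\mub)^2]\\
  \times[m_s^2+(\bp-\bal)^2-\omega^2]=y^2\Delta_{\rm 2SC}^2 .
\end{multline}
Let $d_\Lambda$ and $d_s$ be the two brackets at $\bp=\bal=0$ and
$\omega=E$. Both are positive on the lower particle branch, and
$x=d_\Lambda/(d_\Lambda+d_s)$ is the weight of the quark in the
eigenvector. Expanding to first order in $\omega-E$ gives
\begin{equation}
  \omega-E=\frac{(1-x)\,p^2+x\,(\bp-\bal)^2}{2\,[E+(1-x)B\mub]} .
  \label{eq:mix}
\end{equation}
The minimum lies at $\bp=x\bal$, so that
\begin{equation}
  \Gamma=\exp\Bigl(ix\oint\bal\cdot d\bl\Bigr)=e^{2\pi ix/3}.
  \label{eq:x}
\end{equation}
On the other hand, Eq.~\eqref{eq:mix} at $\bal=0$ gives
$M-E=(1-x)B\mub$. Inserting this in Eq.~\eqref{eq:main} reproduces
Eq.~\eqref{eq:x}. As the probe changes from a hyperon into a quark, the
factor around a \emph{single} vortex moves continuously from $1$ to
$e^{2\pi i/3}$.

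Finally, we show that $\Gamma$ is not quantized in QCD itself. Consider
a $\Lambda$ in neutron matter so dilute that an expansion in the Fermi
momentum $k_F$ is controlled. The pairing is then in the $^1S_0$
channel. The gap is exponentially small and does not affect $M$ and $E$
at the order we need. The $\Lambda n$ interaction reduces to the
couplings $g_S=2\pi a_S(1+\eta)/m_n$, where $a_0$ and $a_1$ are the
singlet and triplet scattering lengths and $\eta=m_n/M_\Lambda$.

The dispersion relation of such an impurity is known to second
order~\cite{TC}; we repeat the short calculation of its mass. The
first-order shift does not depend on $\bp$, and gives
$E=M_\Lambda-\frac23\mub+O(k_F^3)$. Up to a constant, the second-order
shift is
\begin{equation}
  -\frac{g_0^2+3g_1^2}{2}\int_{k'<k_F<k}\frac{d^3k\,d^3k'}{(2\pi)^6}\,
  \frac{1}{D-\bp\cdot\bQ/M_\Lambda},
\end{equation}
where $\bQ=\bk-\bk'$ and $D=(k^2-k'^2+\eta Q^2)/2m_n$. Its $p^2$ term
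gives
\begin{equation}
  M-M_\Lambda=\frac{g_0^2+3g_1^2}{3}\,I,\qquad
  I=\int\frac{d^3k\,d^3k'}{(2\pi)^6}\frac{Q^2}{D^3},
\end{equation}
over the same region. We trade the angle between $\bk$ and $\bk'$ for
$\zeta=Q^2$ and use
\begin{equation}
  \int\frac{\zeta\,d\zeta}{(\beta+\eta\zeta)^3}
  =\frac{\zeta^2}{2\beta(\beta+\eta\zeta)^2},\qquad \beta=k^2-k'^2 .
\end{equation}
Integrating over $k$ at fixed $t=(k-k')/(k+k')$ leaves
\begin{align}
  I&=\frac{m_n^3k_F^2}{4\pi^4}\int_0^1\frac{dt}{1-t^2}
  \left[\frac{1}{(t+\eta)^2}-\frac{t^2}{(1+\eta t)^2}\right]\nonumber\\
  &=\frac{m_n^3k_F^2}{4\pi^4}\int_0^1
  \frac{(1+2\eta t+t^2)\,dt}{(t+\eta)^2(1+\eta t)^2}
  =\frac{m_n^3k_F^2\,f(\eta)}{4\pi^4(1+\eta)^2},
\end{align}
where
\begin{equation}
  f(\eta)=\frac{1-\eta^2+2\eta^2\ln\eta}{\eta\,(1-\eta)^2}>0 .
\end{equation}
For the physical masses $f\simeq2.2$. Since $\mub=m_n+O(k_F^2)$,
Eq.~\eqref{eq:main} becomes
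\begin{equation}
  \arg\Gamma=-\frac{f(\eta)}{3\pi}\,(a_0^2+3a_1^2)\,k_F^2+o(k_F^2).
  \label{eq:dilute}
\end{equation}
The AB phase around an ordinary neutron vortex is therefore nonzero,
and it varies continuously with density. This conclusion does not rely
on quark-hadron continuity or on any model of quark matter.

\section{Vortex continuity without Boojums}
\label{sec:junction}

We can now examine the requirement that AB phases agree on the two
sides of a junction. Take one straight vortex in dilute neutron matter
whose density changes slowly along the axis. By Eq.~\eqref{eq:dilute},
$\Gamma$ differs at its two ends. The requirement would forbid this
vortex to connect to itself, so it is not a valid selection rule.

Nor does a bundle of three keep the phase constant. By
Eq.~\eqref{eq:general}, a large loop around the bundle gives
$\Gamma^3$. In the model of Eq.~\eqref{eq:x} this equals $e^{2\pi ix}$,
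which runs once around the unit circle during the crossover. The
agreement found in Ref.~\cite{FN2} holds only at $x=0$ and $x=1$.

Stokes' theorem shows where the difference goes. For isotropic $Z$
varying with the height $z$, Eq.~\eqref{eq:H} gives
\begin{equation}
  \nabla\times\ba=-\nabla Z\times\nabla\theta .
\end{equation}
This smooth field is radial and falls as $1/r$. Its flux through the
side of a cylinder around the vortex accounts for the change of
$\Gamma$ between the ends. No defect is needed to carry it.

What a junction does conserve is the circulation. On the side of a
large cylinder crossed by no other defect, the gauge invariant
$\mathrm{tr}\,A^2$ does not vanish. Its winding number $2\nu$ is
therefore the same at both ends. Thus $n$ integer neutron vortices can
join $n'$ of the strings~\eqref{eq:alice} only if $n=n'$. We now show
that $n=n'=1$ is realized, and hence every $n$.

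We use a Ginzburg-Landau description with independent fields $A$,
$\phiud$ and $\phidd$. We need only that the energy is local and
invariant under color, baryon and spatial rotations. Without vortices,
a layer between the two phases has the form
\begin{equation}
\begin{split}
  A&=\Delta_n(z)\,N,\qquad \phiud=(\Delta(z),0,0)^T,\\
  \phidd&=\diag\bigl(\Delta_1(z),\Delta_2(z),\Delta_2(z)\bigr)\otimes N ,
\end{split}
\label{eq:layer}
\end{equation}
where we take $N$ diagonal. The profiles are arbitrary, except that
$\Delta_n\neq0$ and the diquark amplitudes vanish on the hadronic side.

At this point we also allow $N$ to rotate. A neutron vortex along $z$
behaves as
\begin{equation}
  A\sim\Delta_n\,e^{i\nu\varphi}N_\varphi,\qquad
  N_\varphi=R(\lambda\varphi)\,N\,R^T(\lambda\varphi),
  \label{eq:nvortex}
\end{equation}
with $R$ a rotation about $z$. Single-valuedness requires
$N_{2\pi}=e^{-2\pi i\nu}N$, and so $2\nu\in\mathbb{Z}$ because $N$ is
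real. The half-quantized vortex~\cite{MN} has $\nu=1/2$, $\lambda=1/4$
and $N=\diag(1,-1,0)$.

We act on the whole layer with $R(\lambda\varphi)$ and with the
$z$-independent transformation
\begin{equation}
  G(\varphi)=\diag\bigl(e^{i\nu\varphi/2},e^{i\kappa\varphi/2},
  e^{-i\kappa\varphi/2}\bigr),\quad \kappa-\nu\in\mathbb{Z}.
  \label{eq:G}
\end{equation}
Its determinant is $e^{i\theta}$ with $\theta=\nu\varphi/2$, so $A$
takes the form~\eqref{eq:nvortex}. By Eq.~\eqref{eq:transf}, $\phiud$
is unchanged and
\begin{equation}
  \phidd=\diag\bigl(\Delta_1e^{i\nu\varphi},\Delta_2e^{i\kappa\varphi},
  \Delta_2e^{-i\kappa\varphi}\bigr)\otimes N_\varphi .
  \label{eq:junction}
\end{equation}
In one turn each color entry is multiplied by $(-1)^{2\nu}$, and so is
$N_\varphi$. All fields are therefore single valued at every $z$.

To fill in the core, we multiply each $\varphi$-dependent component by
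a smooth function $h(r)$ that vanishes near the axis and equals $1$
outside the core. For the gluon field we take
\begin{equation}
  g\glu=-i\,\chi(z)\,h(r)\,(\nabla U)U^{-1},\qquad U=e^{-i\theta/3}G,
\end{equation}
where $\chi$ rises smoothly from $0$ on the hadronic side to $1$ on the
quark side. The configuration is now smooth everywhere and has a single
core.

No further string or wall is attached to it. Outside the core, the
condensates and their $z$ derivatives are at each point a symmetry
transform of Eq.~\eqref{eq:layer}. Any excess energy density thus
involves $\nabla\varphi$. A term linear in $\nabla\varphi$ is excluded,
because the layer is invariant under a rotation by $\pi$ about $z$. The
excess density is therefore $O(r^{-2})$. In a cylinder of radius $L$
and fixed height it integrates to $O(\ln L)$, as for any superfluid
vortex, whereas an attached defect would cost at least $O(L)$.

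Three cases are of interest. For $(\nu,\lambda,\kappa)=(1,0,0)$, the
quark side is Eq.~\eqref{eq:alice}. We thus find that \emph{one integer
neutron vortex continues into one non-Abelian Alice string}.

For $(\nu,\lambda,\kappa)=(\frac12,\frac14,\frac12)$, a half-quantized
neutron vortex, which was set aside in Ref.~\cite{FN2}, continues into
a string with half the circulation of Eq.~\eqref{eq:alice}. Here
$G(2\pi)=\diag(i,i,-i)$ reverses the generator of the unbroken
$\mathrm{SO(2)}$. This is an Alice string in the original
sense~\cite{Schwarz}, for the gauge group that survives both
condensates.

For $(\nu,\lambda,\kappa)=(1,0,1)$ we have $G(2\pi)=-{\bf 1}_3$, which
leaves every diquark invariant. The construction then works for any
color structure of the condensates. This includes the ``confined''
phase of Refs.~\cite{FN2,FN3}, for which three neutron vortices were
thought to merge into one Abelian string. For CFL condensates it gives
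the connection proposed in Ref.~\cite{Alford}.

Boojums remain possible configurations, since they conserve $\nu$. The
usual logarithmic estimate disfavors them. Between the core size $\xi$
and the vortex spacing $\ell$, three unit vortices have a tension
proportional to $3\ln(\ell/\xi)$, against $9\ln(\ell/\xi)$ where they
merge. We have not solved for the core profiles or for the preferred
$\kappa$, both of which depend on the energy functional.

\section{Summary}

We have expressed the AB phase of a dressed heavy quark through the
circulation of the vortex and the quark's dispersion relation in
uniform matter, Eq.~\eqref{eq:main}. The phase of a Wilson loop obeys
the parallel formula~\eqref{eq:wilson}. The factors $1$ and
$e^{2\pi i/3}$ are limiting values of a quantity that is not quantized,
so their difference requires neither a Boojum nor, by itself, a phase
transition. Integer and half-quantized neutron vortices can enter
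two-flavor quark matter one at a time.

These results do not prove quark-hadron continuity, since a transition
may occur for other reasons. If a normal component is present,
Eq.~\eqref{eq:general} and the junctions survive, but $Z$ is no longer
fixed by $M-E$. The AB phases of vortices with a rotating $N$, and the
role of proton flux tubes, remain to be studied. For neutron stars, the
immediate consequence is that the surface of a quark core does not by
itself tie neutron vortices together in threes. Glitch models based on
networks of such junctions~\cite{MYN} need a dynamical reason for the
junctions to form.

\end{document}
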